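\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
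\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[An equivariant Serre-Grothendieck theorem]{An equivariant Serre-Grothendieck theorem \\ for compact Lie group actions on $C^*$-algebra bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act on a finite-dimensional compact metrisable space $X$. We prove that every torsion class in the equivariant Brauer group $\Br_G(X)$ is represented by an equivariant bundle of matrix algebras. More generally, an equivariant bundle of stabilised UHF-algebras with product type actions on its fibres is Morita equivalent to a unital one as soon as one of its tensor powers is. The same method extends Pardon's theorem on vector bundles over compact orbifolds to isotropy groups of positive dimension: a proper Lie groupoid with compact orbit space is a global quotient if and only if it has a vector bundle on which the isotropy Lie algebras act faithfully.
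\end{abstract}

\maketitle

\section{Introduction}
Bundles of matrix algebras enter topology in several ways. They form the Brauer group of a space \cite{Gro}, they gave the first twists of $K$-theory \cite{DK}, and they underlie the index theory of projective families \cite{MMS}. Up to Morita equivalence such a bundle over $X$ is determined by its Dixmier-Douady class in $H^3(X,\Z)$. Every class is realised by a bundle of compact operators \cite{DD}, whereas the class of a matrix bundle has finite order. By a theorem of Serre, published by Grothendieck \cite[Thm.~1.6]{Gro}, this is the only restriction if $X$ is a finite CW-complex. In other words, a continuous-trace $C^*$-algebra with spectrum $X$ is Morita equivalent to a unital one exactly when its class is torsion. Dadarlat and Pennig extended this to bundles of stabilised strongly self-absorbing $C^*$-algebras \cite{DP}.

Now let a compact Lie group $G$ act on $X$. The Morita classes of continuous-trace $G$-algebras with spectrum $X$ form the equivariant Brauer group $\Br_G(X)$ \cite{CKRW}. For a finite $G$-CW-complex it is isomorphic to $H^3_G(X,\Z)$ \cite{AS,Tu}. The question whether torsion classes have representatives of finite rank was raised by Tu, Xu and Laurent-Gengoux in the setting of proper groupoids \cite[Sec.~5]{TXL}, where such representatives are needed to describe twisted $K$-theory by vector bundles. For finite $G$ the answer follows from Serre's theorem by summing over translates. For actions with finite stabilisers it follows from Pardon's theorem on orbispaces \cite{Par}. We do not know of an earlier proof for any group of positive dimension without restrictions on the stabilisers.

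The difficulty is that the classical proof makes the rank large in order to reach a stable range. A stabiliser of positive dimension has infinitely many irreducible representations, and a bundle of finite rank misses almost all of them. The effect can be seen in the work of Evans and Pennig \cite{EP}, which is our starting point. They classify bundles with fibre $D\otimes\bK$ and a fibrewise circle action, where $D=\End(V)^{\otimes\infty}$, by a group $E^1_{D,\bT}(X)$. The higher coefficients of their theory lie in a proper subring of $K_0^\bT(D)$, that of the elements bounded by a multiple of the unit. Automorphism groups and fibres for other groups have since been studied in \cite{BP,Kam,IO}. The comparison of $E^1_{D,\bT}(X)$ with a Brauer group in the sense of \cite{DP} was left open in \cite{EP}.

Our main result, which combines Thm.~\ref{thm:main} and Cor.~\ref{cor:brauer}, allows arbitrary actions on the base. We call an action on a $C^*$-algebra \emph{matricial} if the algebra is the closure of an increasing sequence of non-zero invariant full matrix subalgebras. The inclusions need not be unital. Every action of a compact group on $\bK$ is matricial, and so is the action on $D\otimes \bK$ above.

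\begin{theorem}\label{thm:intro1}
Let $G$ be a compact Lie group and let $X$ be a finite-dimensional compact metrisable $G$-space.
\begin{enumerate}[(a)]
\item A class in $\Br_G(X)$ is represented by a $G$-equivariant bundle of matrix algebras if and only if it has finite order.
\item Let $A$ be a separable $G$-$C(X)$-algebra such that each stabiliser $G_x$ acts matricially on the fibre $A_x$. If some fibrewise tensor power of $A$ is equivariantly Morita equivalent to a unital $C^*$-algebra, then so is $A$.
\end{enumerate}
\end{theorem}

Thus equivariant $K$-theory with a torsion twist is always the Grothendieck group of twisted equivariant vector bundles of finite rank. Part (b) needs no local triviality. It also gives the comparison left open in \cite{EP}: the classes in $E^1_{D,\bT}(X)$ with a unital representative are precisely the torsion classes (Cor.~\ref{cor:EP}).

Brauer groups are closely tied to the problem of presenting a stack as a global quotient \cite{EHKV}. For compact orbifolds this problem \cite{HM} was solved by Pardon \cite{Par}, who showed that there is always a vector bundle on which all isotropy groups act faithfully. This fails when the isotropy groups have positive dimension, as is already the case for proper actions of Lie groups \cite[Sec.~5]{LO}. Our second result, a special case of Thm.~\ref{thm:groupoid}, shows that the obstruction is infinitesimal.

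\begin{theorem}\label{thm:intro2}
Let $\cG$ be a proper Lie groupoid with compact orbit space. If $\cG$ has a vector bundle on which all isotropy Lie algebras act faithfully, then it has one on which all isotropy groups act faithfully. Hence, as a topological groupoid, $\cG$ is Morita equivalent to an action of a unitary group on a compact space.
\end{theorem}

For finite isotropy the hypothesis is empty, and we obtain a short new proof of Pardon's theorem for compact orbifolds, together with its equivariant version. We also find that proper cocompact actions of a Lie group have enough vector bundles whenever the identity component has no central circle (Cor.~\ref{cor:Lie}). Earlier results of this kind concern discrete groups \cite{LO} and linear or almost connected groups \cite{Phi}.

Both theorems rest on one idea. We reduce to a torus $T$ and tensor with an AF $T$-algebra $Q$, built so that positive $K$-theory classes become invertible and representations acquire $n$th roots. We then look for a projection $p$ together with a homotopy that solves one of the equations
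\[
 p^{\otimes n}\simeq e \qquad\text{or}\qquad p\otimes p\simeq p\ ,
\]
where $e$ is given. The derivatives of these equations act invertibly on the bounded parts of $K$-theory. Therefore the space of solutions in each fibre is contractible, and a global solution exists without any obstruction having to be computed. Removing torsion by a UHF-algebra is borrowed from \cite{DP}, the bounded parts from \cite{EP}, and the use of multiples of regular representations from \cite{LO,Par}. The construction of $Q$ uses the dictionary between AF actions and ordered modules of Handelman and Rossmann \cite{HR}.

We construct $Q$ in Sec.~\ref{sec:Q}. In Sec.~\ref{sec:proj} we compute the homotopy groups of the relevant spaces of projections and solve the two equations in a single fibre. Sec.~\ref{sec:bundles} passes from fibres to sections and proves Thm.~\ref{thm:intro1}. Groupoids are treated in Sec.~\ref{sec:groupoids}. The appendix contains the step from a maximal torus to the unitary group.

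\section{The $T$-algebra $Q$}\label{sec:Q}
All $C^*$-algebras are separable, and representations of compact groups are unitary. Fix a torus $T$ and an integer $n\geq 2$. Let $R=R(T)$ be the representation ring and $R_+\subset R$ the semiring of actual representations. List the non-zero elements of $R_+$ as $u_1,u_2,\dots$ and put
\[
 P=R[\xi_1,\xi_2,\dots]/(\xi_i^n-u_i \ |\ i\geq 1)\ .
\]
This is a free $R$-module on the monomials $\xi^a$ with all exponents less than $n$. Their $R_+$-span is a semiring $P_+$. The dimension extends to a ring homomorphism $\dim\colon P\to\R$ with $\dim\xi_i=(\dim u_i)^{1/n}$. It is strictly positive on $P_+\setminus\{0\}$, so this set is multiplicative. Let $\Lambda$ be the localisation of $P$ at this set, and let $\Lambda_+$ consist of the fractions with numerator in $P_+$. Then $\Lambda$ is a $\mathbb{Q}$-algebra, $\dim$ extends to it, and every non-zero element of $\Lambda_+$ has an inverse in $\Lambda_+$.

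List the non-zero elements of $P_+$ as $s_1,s_2,\dots$. Starting from $P_1=R$ and $w_1=1$ we define subrings $P_k\subset P$ and elements $w_k\in P_k$. Choose $i\geq k$ so large that the subring $P_{k+1}$ generated by $R$ and $\xi_1,\dots,\xi_i$ contains $P_k$ and $s_k$, and set
\[
 r_k=k\,s_k\prod_{j\leq i}(1+\xi_j+\dots+\xi_j^{n-1})\ ,\qquad w_{k+1}=r_kw_k^n\ .
\]
Then $w_k=\sum_a W_{k,a}\,\xi^a$, where $\xi^a$ runs through the basis of $P_k$ and each $W_{k,a}$ is a non-zero representation. Let
\[
 Q_k=\bigoplus_a\End(W_{k,a})
\]
with $T$ acting by conjugation.

A unital equivariant $*$-homomorphism $\bigoplus_a\End(W_a)\to\bigoplus_b\End(W_b')$ is given by equivariant decompositions $W_b'\cong\bigoplus_aN_{ba}\otimes W_a$. Up to conjugation by an invariant unitary it is determined by the matrix $(N_{ba})$ over $R_+$, and every matrix over $R_+$ that carries $(W_a)$ to $(W_b')$ occurs. Let $j_k\colon Q_k\to Q_{k+1}$ realise the matrix of
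\[
 P_k\to P_{k+1}\ ,\qquad x\mapsto r_kw_k^{n-1}x\ .
\]
No column vanishes, so $j_k$ is injective. Let $Q$ be the direct limit.

\begin{lemma}\label{lem:mu}
There is a unital equivariant $*$-homomorphism $\mu\colon Q^{\otimes n}\to Q$ that maps $Q_k^{\otimes n}$ into $Q_{k+1}$ with the matrix of $x_1\otimes\dots\otimes x_n\mapsto r_kx_1\cdots x_n$.
\end{lemma}

\begin{proof}
This map sends $w_k^{\otimes n}$ to $w_{k+1}$, so it is realised by some $\mu_k\colon Q_k^{\otimes n}\to Q_{k+1}$. Both $\mu_{k+1}\circ j_k^{\otimes n}$ and $j_{k+1}\circ\mu_k$ have the matrix of
\[
 x_1\otimes\dots\otimes x_n\mapsto r_{k+1}r_k^nw_k^{n(n-1)}x_1\cdots x_n\ .
\]
Conjugating $\mu_2,\mu_3,\dots$ in turn by invariant unitaries makes them equal.
\end{proof}

Let $L$ be a compact Lie group with a homomorphism to $T$, and let $\omega$ be a central extension of $L$ by the circle $\bT$. An \emph{$\omega$-representation} is a representation of the extension in which $\bT$ acts by scalar multiplication. The finite-dimensional ones generate an $R$-module $R^\omega(L)$. We put
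\[
 \Lambda^\omega_L=R^\omega(L)\otimes_R\Lambda
\]
and call an element positive if it is a sum of terms $\sigma\otimes\lambda$ with $\sigma$ an $\omega$-representation and $\lambda\in\Lambda_+$. For trivial $\omega$ we obtain a ring $\Lambda_L$. We will often use that every representation of a closed subgroup of $T$ extends to $T$.

\begin{lemma}\label{lem:roots}
Let $H\subset T$ be a closed subgroup with identity component $S$.
\begin{enumerate}[i)]
\item Every non-zero positive element of $\Lambda_S$ has a positive inverse. The class of a non-zero representation of $S$ has exactly one positive $n$th root.
\item Every central extension $\omega$ of $H$ splits over $S$, and restriction is an order isomorphism $\Lambda_H^\omega\to\Lambda_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive cone of $\Lambda_S$ is the image of $\Lambda_+$, which gives the first claim. A non-zero representation of $S$ is the restriction of some $u_i$, so it has the root $\xi_i$. If $x$ is another positive root, then
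\[
 (x-\xi_i)(x^{n-1}+x^{n-2}\xi_i+\dots+\xi_i^{n-1})=0\ .
\]
The second factor is the image of a non-zero element of $\Lambda_+$ and is therefore invertible. Hence $x=\xi_i$.

For ii) note that commutators in the extension define a continuous homomorphism from the compact group $H$ to the discrete torsion-free group $\widehat S$. It must be trivial. So the preimage of $S$ is a central torus, and the extension splits over $S$. Induction and restriction are positive $R$-linear maps between $R(S)$ and $R^\omega(H)$. By centrality $\Res\circ\Ind$ is multiplication by $[H:S]$. The composition $\Ind\circ\Res$ is multiplication by $\C[H/S]$, which extends to a representation of $T$. Both multipliers have inverses in $\Lambda_+$.
\end{proof}

\begin{lemma}\label{lem:delta}
Suppose that $L\to T$ is injective on the identity component $L^0$. Then
\[
 \delta_L=\frac{\C[L/L^0]}{[L:L^0]}\in\Lambda_L
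\]
is a positive idempotent. It restricts to $\delta_K$ for every closed subgroup $K\subset L$.
\end{lemma}

\begin{proof}
The same fraction defines an element of $R(L)\otimes\mathbb{Q}$, whose character is the indicator function of $L^0$. So it is idempotent, and the character of $\delta_L|_K-\delta_K$ is supported on $(K\cap L^0)\setminus K^0$. The group $K\cap L^0$ embeds into $T$ and has identity component $K^0$. Extend the regular representation of its component group to a representation $u$ of $T$. The character of $u$ vanishes on $(K\cap L^0)\setminus K^0$. Hence $u\,(\delta_L|_K-\delta_K)=0$, and $u$ is invertible in $\Lambda$.
\end{proof}

\section{The homotopy type of $\Proj((\bK(\cH)\otimes Q)^L)$}\label{sec:proj}
We write $\Proj(B)$ for the space of projections in $B$ with the norm topology. Call a separable $\omega$-representation \emph{universal} if it contains every irreducible $\omega$-representation infinitely often. For a positive element $r$ of an ordered group let
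\[
 I(r)=\{x\ |\ -mr\leq x\leq mr\text{ for some }m\in\N\}\ .
\]
These groups play the role of the bounded subring in \cite[Sec.~3]{EP}. A map $f\colon S^{2i}\to\Proj(B)$ based at $p$ has a class $[f]=[p]+x_f\beta$ in $K_0(B)\otimes K^0(S^{2i})$, where $\beta$ is the Bott element.

\begin{lemma}\label{lem:htpy}
Let $\cH$ be a universal $\omega$-representation of $L$ and let $B=(\bK(\cH)\otimes Q)^L$.
\begin{enumerate}[i)]
\item $K_0(B)\cong\Lambda_L^\omega$, and $\pi_0(\Proj(B))$ corresponds to the positive cone.
\item The odd homotopy groups of $\Proj(B)$ vanish. For $i\geq1$ the map $f\mapsto x_f$ is an isomorphism $\pi_{2i}(\Proj(B),p)\cong I([p])$.
\item If $\omega$ is trivial, then
\[
 \Phi\colon\Proj(B)\to\Proj((\bK(\cH^{\otimes n})\otimes Q)^L)\ ,\qquad p\mapsto(\id\otimes\mu)(p^{\otimes n})
\]
induces $r\mapsto r^n$ on $\pi_0$ and multiplication by $n[p]^{n-1}$ on $\pi_{2i}$.
\end{enumerate}
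In particular, a $*$-homomorphism between two such algebras that is an order isomorphism on $K_0$ induces a weak equivalence of their spaces of projections.
\end{lemma}

\begin{proof}
The algebra $B$ is the limit of the $B_k=(\bK(\cH)\otimes Q_k)^L$. By functional calculus the components and homotopy groups of $\Proj(B)$ are the direct limits of those of $\Proj(B_k)$. A projection in $B_k$ is a tuple of finite-dimensional subrepresentations $E_a\subset\cH\otimes W_{k,a}$. We assign to it the class
\begin{equation}\label{eqn:class}
 w_k^{-1}\sum_a[E_a]\,\xi^a\in\Lambda_L^\omega\ ,
\end{equation}
which is preserved by the connecting maps. By Schur's lemma $B_k$ is a $c_0$-sum of copies of $\bK(\ell^2)$, indexed by the pairs $(\sigma,a)$ with $\sigma$ an irreducible $\omega$-representation. So $K_0(B_k)=R^\omega(L)\otimes_RP_k$, and the components of $\Proj(B_k)$ correspond to its positive elements. Every non-zero element of $P_+$ divides infinitely many $r_k$ within $P_+$. Thus the direct limit of the $P_k$ is $\Lambda$, with positive cone $\Lambda_+$. This proves i).

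The component of $p$ in $\Proj(B_k)$ is a finite product of Grassmannians $BU(m_{\sigma,a})$, where $m_{\sigma,a}$ is the multiplicity of $\sigma$ in $E_a$. If $p\in B_{k-1}$, then all these multiplicities are divisible by $k-1$. So in a fixed degree and for large $k$ each factor is a point or lies in the stable range. The odd groups then vanish, and by Bott periodicity $\pi_{2i}$ is the free abelian group on the pairs with $m_{\sigma,a}\neq0$. This is $I([p])\subset K_0(B_k)$, and ii) follows in the limit.

A map $f\colon S^{2i}\to\Proj(B_k)$ is a tuple of $L$-vector bundles $E_a$, and its class is again given by \eqref{eqn:class}. By Lem.~\ref{lem:mu}
\[
 [\Phi\circ f]=w_{k+1}^{-1}\,r_k\Big(\sum_a[E_a]\,\xi^a\Big)^n=[f]^n\ .
\]
Since $\beta^2=0$, this proves iii).
\end{proof}

From now on $\cH_T=L^2(T)\otimes\ell^2$ and $\bK=\bK(\cH_T)$. For two maps $\Phi,\Psi\colon\cP\to\cP'$ we denote by $\Eq(\Phi,\Psi)$ their homotopy equaliser, that is, the space of pairs $(p,\gamma)$ with $p\in\cP$ and $\gamma$ a path from $\Phi(p)$ to $\Psi(p)$. Weakly contractible spaces are understood to be non-empty.

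\begin{prop}\label{prop:root}
Let $C$ carry a matricial action of a closed subgroup $H\subset T$, and let $e\in(C^{\otimes n}\otimes\bK^{\otimes n})^H$ be a non-zero projection. Consider the maps
\[
 \Phi,\Psi\colon\Proj((C\otimes\bK\otimes Q)^H)\to\Proj((C^{\otimes n}\otimes\bK^{\otimes n}\otimes Q)^H)
\]
given by $\Phi(p)=(\id\otimes\mu)(p^{\otimes n})$ and $\Psi(p)=e\otimes1$. Then $\Eq(\Phi,\Psi)$ is weakly contractible.
\end{prop}

\begin{proof}
The equaliser is the homotopy fibre of $\Phi$ over $e\otimes1$. Let $S=H^0$ and let $M=\End(V)$ be an invariant matrix subalgebra of $C$. Here $V$ is an $\omega$-representation of $H$ for some $\omega$, and $V\otimes\cH_T$ is universal. By Lem.~\ref{lem:roots}~ii) and Lem.~\ref{lem:htpy} the inclusion
\[
 (M\otimes\bK\otimes Q)^H\subset(M\otimes\bK\otimes Q)^S
\]
is a weak equivalence on projections. If $M\subset M'$ is a second invariant matrix subalgebra, then the map induced on $K_0$ of the $S$-fixed algebras is multiplication by a non-zero representation of $S$. By Lem.~\ref{lem:roots}~i) this is an order isomorphism of $\Lambda_S$. Passing to the limit we see that
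\[
 (M\otimes\bK\otimes Q)^H\subset(C\otimes\bK\otimes Q)^H
\]
is a weak equivalence on projections as well. The same holds for $M^{\otimes n}\subset C^{\otimes n}$, and these inclusions commute with $\Phi$. For large $M$ the projection $e$ is homotopic to one in $(M^{\otimes n}\otimes\bK^{\otimes n})^H$. Hence we may assume that $C=M$, $H=S$ and that $\omega$ is trivial.

Now $[e\otimes1]$ is the class of a non-zero representation of $S$. By Lem.~\ref{lem:roots}~i) and Lem.~\ref{lem:htpy} exactly one component is mapped by $\Phi$ to that of $e\otimes1$. Let $r$ be its class. On the even homotopy groups $\Phi$ induces multiplication by $nr^{n-1}$ from $I(r)$ to $I(r^n)$. This is bijective, because $nr^{n-1}$ is positive and has a positive inverse. So $\Phi$ is a weak equivalence between these two components.
\end{proof}

\begin{prop}\label{prop:idem}
Let $n=2$ and let $L\to T$ be injective on $L^0$. Let $\cH$ be a universal representation of $L$, and let $\cP$ be the component of $\Proj((\bK(\cH)\otimes Q)^L)$ with class $\delta_L$. Define
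\[
 \Phi,\Psi\colon\cP\to\Proj((\bK(\cH^{\otimes2}\oplus\cH)\otimes Q)^L)
\]
by placing $(\id\otimes\mu)(p\otimes p)$ in the first corner and $p$ in the second corner, respectively. Then $\Eq(\Phi,\Psi)$ is weakly contractible.
\end{prop}

\begin{proof}
Since $\delta_L^2=\delta_L$, both maps land in the component $\cP'$ with class $\delta_L$. The spaces $\cP$ and $\cP'$ are simply connected. The fibration $\Omega\cP'\to\Eq(\Phi,\Psi)\to\cP$ has boundary map $\pm(\Phi_*-\Psi_*)$. By Lem.~\ref{lem:htpy} the odd homotopy groups vanish, and on the even ones $\Phi_*-\Psi_*$ is multiplication by $2\delta_L-1$ on $I(\delta_L)$. This map is its own inverse.
\end{proof}

\section{Invariant projections in equivariant bundles}\label{sec:bundles}
We refer to \cite[App.~C]{Wil} for $C(X)$-algebras. A $G$-$C(X)$-algebra is a $C(X)$-algebra $A$ with a $G$-action for which the structure map is equivariant. We write $A^{\otimes_Xn}$ for the restriction of the maximal tensor power to the diagonal of $X^n$. Its fibres are the tensor powers of those of $A$.

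\begin{definition}
Let $G$ be a compact group. A $G$-algebra $A$ is \emph{Morita unital} if it is equivariantly Morita equivalent to a unital $G$-algebra.
\end{definition}

\begin{lemma}\label{lem:unital}
A $G$-algebra $A$ is Morita unital if and only if $A\otimes\End(W)$ contains a full invariant projection for some finite-dimensional representation $W$.
\end{lemma}

\begin{proof}
The corner of such a projection is unital and equivariantly Morita equivalent to $A$. Conversely, let $\mathcal E$ be an equivariant $A$-$B$-equivalence with $B$ unital. There are finitely many $\eta_i\in\mathcal E$ for which $\sum\langle\eta_i,\eta_i\rangle_B$ is invertible. By density we may take them in a finite-dimensional invariant subspace $W$. The inclusion $W\subset\mathcal E$ is an invariant vector $\zeta\in\mathcal E\otimes W^*$, and $\langle\zeta,\zeta\rangle_B$ dominates a positive multiple of that sum. The projection onto $\zeta B$ is then a full invariant projection in $A\otimes\End(W^*)$.
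\end{proof}

\subsection{From fibres to sections}
We use the following case of Uspenskij's selection theorem \cite{Usp}. Let $Z$ be a finite-dimensional compact metrisable space and $E$ a Banach space. If $\Omega\subset Z\times E$ is open and all sets $\Omega_z=\{v\ |\ (z,v)\in\Omega\}$ are weakly contractible, then $\Omega$ contains the graph of a continuous map $Z\to E$.

Call a self-adjoint element \emph{gapped} if $\frac12$ is not in its spectrum, and let $\chi$ be the indicator function of $(\frac12,\infty)$. Let $B$ and $B'$ be $C(Z)$-algebras. A continuous map $\Phi\colon B_{\rm sa}\to B'_{\rm sa}$ is \emph{fibrewise} if it descends to continuous maps $\Phi_z\colon(B_z)_{\rm sa}\to(B'_z)_{\rm sa}$ that preserve projections.

\begin{prop}\label{prop:select}
Let $Z$ be as above and let $\Phi,\Psi\colon B_{\rm sa}\to B'_{\rm sa}$ be fibrewise. For each $z\in Z$ let $\cP_z$ be a union of components of $\Proj(B_z)$. Suppose that
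\begin{enumerate}[(a)]
\item $\Omega_0=\{(z,b)\ |\ b_z\text{ is gapped and }\chi(b_z)\in\cP_z\}$ is open in $Z\times B_{\rm sa}$,
\item the homotopy equaliser of $\Phi_z,\Psi_z\colon\cP_z\to\Proj(B'_z)$ is weakly contractible for each $z$.
\end{enumerate}
Then there is a projection $p\in B$ such that, for all $z$, we have $p_z\in\cP_z$ and $\Phi_z(p_z)$ is homotopic to $\Psi_z(p_z)$.
\end{prop}

\begin{proof}
Let $E=B_{\rm sa}\oplus C_0((0,1),B'_{\rm sa})$. Let $\Omega$ consist of all $(z,b,c)\in Z\times E$ such that $(z,b)\in\Omega_0$ and
\[
 \gamma(t)=(1-t)\,\Phi_z(\chi(b_z))+t\,\Psi_z(\chi(b_z))+c(t)_z
\]
is gapped for all $t\in[0,1]$. The fibre norms, and hence the spectra, are upper semicontinuous. So near a point of $\Omega_0$ we can write $\chi(b_z)=g(b)_z$ for one continuous function $g$ with $g(0)=0$. Then $\gamma$ is the image of a path in $B'$ that depends continuously on $(b,c)$. It follows that $\Omega$ is open.

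The set $\Omega_z$ is the preimage of an open set $O_z$ under the linear surjection from $E$ to $(B_z)_{\rm sa}\oplus C_0((0,1),(B'_z)_{\rm sa})$. By the Bartle-Graves theorem $\Omega_z\simeq O_z$. Parametrise $O_z$ by the pairs $(b_z,\gamma)$. The linear homotopy to $(\chi(b_z),\chi\circ\gamma)$ is a deformation retraction onto the equaliser in (b). Therefore $\Omega_z$ is weakly contractible, and there is a continuous selection $z\mapsto(b(z),c(z))$.

The multiplication map $C(Z)\otimes B\to B$ sends the function $z\mapsto b(z)$ to an element $b$ with $b_z=b(z)_z$ for all $z$. It is gapped in each fibre and $Z$ is compact, so $b$ is gapped. Take $p=\chi(b)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group and $X$ a finite-dimensional compact metrisable $G$-space. Let $A$ be a $G$-$C(X)$-algebra such that $G_x$ acts matricially on $A_x$ for all $x\in X$. If $A^{\otimes_Xn}$ is Morita unital for some $n\geq 2$, then so is $A$.
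\end{theorem}

\begin{proof}
The fibres are simple, so a projection is full if and only if it is non-zero in every fibre.

Suppose first that $G=T$ is a torus. By Lem.~\ref{lem:unital} there is a full invariant projection $e\in A^{\otimes_Xn}\otimes\bK^{\otimes n}$. The orbit space $Z=X/T$ is finite-dimensional, since passing to the quotient by a compact Lie group does not raise the dimension of a separable metric space \cite[Sec.~1.7]{Pal60}. Consider the $C(Z)$-algebras
\[
 B=(A\otimes\bK\otimes Q)^T\ ,\qquad B'=(A^{\otimes_Xn}\otimes\bK^{\otimes n}\otimes Q)^T\ .
\]
Taking fixed points is exact, and the restriction of $A$ to the orbit of $x$ is induced from $A_x$. Hence the fibre of $B$ at this orbit is $(A_x\otimes\bK\otimes Q)^{T_x}$, and similarly for $B'$. The maps $\Phi(b)=(\id\otimes\mu)(b^{\otimes n})$ and $\Psi(b)=e\otimes1$ are fibrewise. Take $\cP_z=\Proj(B_z)$. Condition (a) of Prop.~\ref{prop:select} holds by upper semicontinuity, and (b) is Prop.~\ref{prop:root}. We obtain a projection $p\in B$ with $\Phi_z(p_z)$ homotopic to $e_z\otimes1$, so $p$ is full.

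A nearby projection, which is still full, lies in $(A\otimes\End(W')\otimes Q_k)^T$ for some $k$ and some finite-dimensional subrepresentation $W'\subset\cH_T$. With $W=W'\otimes\bigoplus_aW_{k,a}$ this is a full invariant projection in $A\otimes\End(W)$.

If $G=U(m)$, then the first case shows that $A$ is Morita unital for the diagonal torus, and Prop.~\ref{prop:toeplitz} applies.

In general choose an embedding $G\subset U(m)$. The induced algebra $\Ind_G^{U(m)}A$ is an equivariant $C(X')$-algebra over the finite-dimensional space $X'=U(m)\times_GX$, with the same fibres as $A$. Its $n$th tensor power over $X'$ is induced from $A^{\otimes_Xn}$ and is therefore Morita unital. So $(\Ind_G^{U(m)}A)\otimes\End(W)$ has a full $U(m)$-invariant projection for some $W$. Evaluation at $1\in U(m)$ is a $G$-equivariant surjection onto $A\otimes\End(W)$, and it preserves fullness.
\end{proof}

\subsection{Comparison with Brauer groups}
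The group $\Br_G(X)$ of \cite{CKRW} consists of the continuous-trace algebras with spectrum $X$ and a $G$-action covering the given one, modulo equivariant Morita equivalence over $X$. The group law is $\otimes_X$. The unital algebras among them are the section algebras of equivariant bundles of matrix algebras.

\begin{corollary}\label{cor:brauer}
Let $G$ and $X$ be as in Thm.~\ref{thm:main}. A class in $\Br_G(X)$ is represented by an equivariant bundle of matrix algebras if and only if it has finite order.
\end{corollary}

\begin{proof}
If $n[A]=0$, then $A^{\otimes_Xn}$ is equivariantly Morita equivalent to $C(X)$. The fibres of $A$ are elementary, so the actions on them are matricial. By Thm.~\ref{thm:main} there is a full invariant projection in some $A\otimes\End(W)$, and its corner represents $[A]$.

The converse is classical. After splitting $X$ into finitely many invariant open and closed sets we may assume that the fibres are $M_r(\C)$. The antisymmetriser is then an invariant projection of rank one in $A^{\otimes_Xr}$, so $r[A]=0$.
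\end{proof}

We return to the setting of \cite{EP}. Let $V\neq0$ be a finite-dimensional representation of $\bT$, let $D=\End(V)^{\otimes\infty}$, and take $T=\bT$ in the definition of $\bK$. For a finite CW-complex $X$ with trivial action, the locally trivial equivariant $D\otimes\bK$-bundles form the group $E^1_{D,\bT}(X)$ under the tensor product \cite[Cor.~4.3]{EP}.

\begin{corollary}\label{cor:EP}
The section algebra of such a bundle $\cA$ is Morita unital if and only if $[\cA]\in E^1_{D,\bT}(X)$ has finite order.
\end{corollary}

\begin{proof}
Let $e\in\bK$ project onto a trivial one-dimensional subrepresentation. The trivial bundle contains the full invariant projection $1\otimes e$. So Thm.~\ref{thm:main} shows that torsion classes are Morita unital.

For the converse let $X$ be connected. Since $\cA\cong\cA\otimes D\otimes\bK$, we may assume that $\cA$ has a nowhere vanishing invariant section $p$ of projections. At a point $x$ its class in $K_0^\bT(D)=R(\bT)[V^{-1}]$ is $N/V^k$ for a representation $N\neq0$. Put
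\[
 D'=\End(V\otimes N)^{\otimes\infty}\ ,\qquad\cA'=\cA\otimes\End(N)^{\otimes\infty}\ .
\]
Moving a tensor factor from $D'$ into $\bK$ gives equivariant automorphisms of $D'\otimes\bK$ that multiply classes by $V$ and by $N$. Projections with equal class in the AF-algebra $(D'\otimes\bK)^\bT$ are unitarily equivalent. Hence there is an equivariant isomorphism $D'\otimes\bK\to\cA'_x$ taking $1\otimes e$ to $p_x\otimes1$. Nearby projections are conjugate by invariant unitaries that depend continuously on them. So such isomorphisms exist at all points and form a principal bundle for the stabiliser of $1\otimes e$. This group is contractible \cite[Thm.~2.6]{EP}, and thus $\cA'$ is trivial.

Tensoring automorphisms with the identity of $\End(N)^{\otimes\infty}$ is a morphism of the commutative $\mathcal I$-monoids in \cite[Sec.~4.1]{EP}. It gives a map of spectra that sends $[\cA]$ to $[\cA']=0$. Evaluation at $1\otimes e$ embeds $\pi_0$ into the units of $K_0^\bT(D)$ and the higher even homotopy groups into $K_0^\bT(D)$, while the odd ones vanish \cite[Lem.~2.9 and Sec.~3]{EP}. As $K_0^\bT(D)\to K_0^\bT(D')$ is injective, the map of spectra is injective on homotopy groups. It is therefore split injective after rationalisation, and $[\cA]$ is torsion.
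\end{proof}

\begin{remark}
For other groups a Morita unital bundle of stabilised UHF-algebras can have infinite order. Let $G=\Z/2$, $R(G)=\Z[t]/(t^2-1)$ and $V=3(2+t)$. Moving tensor factors as above gives an equivariant automorphism of $D\otimes\bK$ that multiplies $K_0^G(D)=R(G)[\frac13]$ by $u=(2+t)/3$. Since $u$ has infinite order, no tensor power of its mapping torus is trivial. But $u(1+t)=1+t$, so the mapping torus contains a full invariant projection of class $1+t$.
\end{remark}

\section{Vector bundles on proper groupoids}\label{sec:groupoids}
Let $\cG\rightrightarrows M$ be a proper, second countable, locally compact Hausdorff groupoid with a Haar system, and let $\cG_x$ be the isotropy group at $x$. A \emph{vector bundle} on $\cG$ is a continuous equivariant complex vector bundle of finite rank over $M$. By averaging it has an invariant Hermitian metric. It is \emph{faithful} if each $\cG_x$ acts faithfully on the fibre at $x$.

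\begin{definition}
We say that $\cG$ is \emph{of Lie type} if $M$ is finite-dimensional, all $\cG_x$ are Lie groups, and every $x\in M$ has a slice. By this we mean a locally compact subset $\Sigma\ni x$ such that $\Sigma\to M/\cG$ is open and $\cG|_\Sigma\cong\cG_x\ltimes\Sigma$ for an action of $\cG_x$ that fixes $x$.
\end{definition}

Proper Lie groupoids are of Lie type by the linearisation theorem of Weinstein and Zung \cite{CS}. So are proper actions of Lie groups on finite-dimensional locally compact spaces, by the slice theorem \cite{Pal61}.

\begin{theorem}\label{thm:groupoid}
Let $\cG$ be of Lie type with $M/\cG$ compact. Suppose that there is a vector bundle $V$ on $\cG$ such that the kernel $F_x$ of the action of $\cG_x$ on $V_x$ is finite for all $x$. Then $\cG$ has a faithful vector bundle. In particular, it is Morita equivalent to $U(l)\ltimes X'$ for some $l$ and some compact $U(l)$-space $X'$.
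\end{theorem}

\begin{proof}
Adding trivial bundles, we may assume that $V$ has constant rank $m$. Over a small slice at $x$ the bundle is equivariantly trivial, so the kernels at nearby points embed into $F_x$. By compactness all $|F_x|$ divide one integer $N$.

Let $Y$ be the bundle of unitary frames $y\colon\C^m\to V_x$. It carries commuting actions of $\cG$ and $U(m)$. The space $X=Y/\cG$ is compact. Over the image of a slice it equals $(Y|_\Sigma)/\cG_x$, so it is finite-dimensional. Let $\cL=L^2(\cG)$ be the equivariant continuous field of Hilbert spaces over $M$ defined by the Haar system. Each $\cL_x$ contains all irreducible representations of $\cG_x$. Let $A$ be the algebra of continuous $\cG$-invariant sections over $Y$ of the pullback of $\bK(\cL)$. It is a $U(m)$-$C(X)$-algebra, and averaging local sections shows that its fibres are $\bK(\cL_x)^{F_x}$. Thus a projection in $A\otimes\End(W)$ is full if and only if its range at each frame over $x$ contains all irreducible representations of $F_x$.

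It suffices to show that $A$ is Morita unital for $U(m)$. Indeed, the range of a full invariant projection is an equivariant vector bundle over $Y$. It descends to a vector bundle $E$ on $\cG$ on which each $F_x$ acts faithfully. Then $E\oplus V$ is faithful. The groupoid acts freely and properly on the frame bundle of $E\oplus V$, and the quotient is the required space $X'$. By Prop.~\ref{prop:toeplitz} we may replace $U(m)$ by its diagonal torus $T$.

We first let $T$ act on $Y$ and $A$ through $t\mapsto t^N$. The isotropy group of a frame $y$ over $x$ for the joint action of $\cG$ and $T$ is
\[
 L_y=\{(h,t)\in\cG_x\times T\ |\ h\circ y=y\circ t^N\}\ .
\]
Its projection to $T$ has kernel $F_x$, and we claim that it is injective on $L_y^0$. Let $S$ be the image of $L_y^0$ in $\cG_x$. This is a torus of the same dimension as $L_y$. The homomorphism $h\mapsto(h^N,y^{-1}hy)$ from $S$ to $L_y$ has finite kernel, so its image is $L_y^0$. If $y^{-1}hy=1$, then $h\in F_x$ and $h^N=1$. This proves the claim.

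Let $Q$ be the algebra of Sec.~\ref{sec:Q} for $n=2$. Put $\cH=\cL\otimes\cH_T$ and $Z=X/T$. Let $B$ and $B'$ be the algebras of $(\cG\times T)$-invariant sections over $Y$ of $\bK(\cH)\otimes Q$ and $\bK(\cH^{\otimes2}\oplus\cH)\otimes Q$. In particular, $B=(A\otimes\bK\otimes Q)^T$. These are $C(Z)$-algebras. Their fibres at the orbit $z$ of $y$ are the algebras of Prop.~\ref{prop:idem} for the group $L_y$ and the universal representation $\cH_x$. The formulas given there define fibrewise maps $\Phi,\Psi\colon B_{\rm sa}\to B'_{\rm sa}$. Let $\cP_z$ be the component with class $\delta_{L_y}$. Then condition (b) of Prop.~\ref{prop:select} holds.

To check (a), let $(z,b)\in\Omega_0$. All $b'$ in a small ball around $b$ are gapped over a fixed neighbourhood of $z$. For $z'$ in this neighbourhood the class of $\chi(b'_{z'})$ does not depend on $b'$. So we may take $b\in(A\otimes\bK\otimes Q_k)^T$ for some $k$. Near the orbit of $y$ the projection $\chi(b)$ is then a finite tuple of equivariant vector bundles $E_a$, and its class is given by \eqref{eqn:class}. Apply the slice theorem to the action of $\cG_x\times T$ on $Y|_\Sigma$. Every orbit close to $z$ contains a point $y'$ such that $L_{y'}\subset L_y$ and $E_{a,y'}\cong E_{a,y}|_{L_{y'}}$ for all $a$. The class at $y'$ is therefore the restriction of $\delta_{L_y}$. By Lem.~\ref{lem:delta} this is $\delta_{L_{y'}}$, so $\Omega_0$ is open.

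Prop.~\ref{prop:select} now provides a projection $p\in B$ of class $\delta_{L_y}$ in every fibre. After a small perturbation it lies in $A\otimes\End(W')\otimes Q_k\subset A\otimes\End(W)$, as in the proof of Thm.~\ref{thm:main}. Let $\sigma$ be an irreducible representation of $F_x$. Since $F_x$ maps trivially to $T$, there is an additive map
\[
 \Lambda_{L_y}\to\R\ ,\qquad\rho\otimes\lambda\mapsto\dim\hom_{F_x}(\sigma,\rho)\cdot\dim\lambda\ .
\]
It takes the value $\dim\sigma/|F_x|>0$ on $\delta_{L_y}$, because $F_x\cap L_y^0$ is trivial. By \eqref{eqn:class} the range of $p$ at $y$ contains $\sigma$. Hence $p$ is full in $A\otimes\End(W)$.

It remains to return to the original action of $T$. The $N$-torsion subgroup $T[N]$ acts trivially on $A$, so $p$ is block diagonal for the decomposition of $W$ under $T[N]$. Twist each block by a character of $T$ so that $T[N]$ acts trivially on it. The projection stays invariant, and the new representation factors through $t\mapsto t^N$. So $A$ is Morita unital for the original action.
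\end{proof}

For example, let a compact Lie group $G$ act by automorphisms on a proper Lie groupoid $\mathcal O$ with finite isotropy and compact orbit space. A faithful representation of $G$ pulls back to a vector bundle on $\mathcal O\rtimes G$ with finite kernels. So the orbifold $\mathcal O$ has a faithful $G$-equivariant vector bundle. For trivial $G$ this is due to Pardon \cite{Par}.

Next let $G$ be any second countable Lie group. Let $T_G$ be the maximal torus of the centre of $G^0$, and let $G_1$ be its centraliser in $G$.

\begin{corollary}\label{cor:Lie}
Let $G$ act properly and cocompactly on a finite-dimensional, second countable, locally compact Hausdorff space $X$.
\begin{enumerate}[i)]
\item If $T_G$ is trivial, then $X$ has a faithful $G$-vector bundle.
\item Suppose that $X$ is connected and that $T_G$ acts trivially on it. Then $X$ has a faithful $G$-vector bundle if and only if $G_1$ has finite index in $G$ and the characters by which $T_G$ acts on $G_1$-line bundles over $X$ form a subgroup of finite index in $\widehat{T_G}$.
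\end{enumerate}
\end{corollary}

\begin{proof}
The kernel of a stabiliser on the adjoint bundle $X\times\mathfrak g_\C$ is compact and centralises $G^0$. Its identity component therefore lies in $T_G$, and i) follows from Thm.~\ref{thm:groupoid}.

Under the condition in ii) there is a finite sum of $G_1$-line bundles on which $T_G$ acts with finite kernel. Induce it to $G$, add the adjoint bundle and apply Thm.~\ref{thm:groupoid}. Conversely, the weights of $T_G$ on a faithful bundle form a finite $G$-invariant generating set of $\widehat{T_G}$. So $G_1$ has finite index, and the determinants of the weight bundles realise a non-zero multiple of each generator.
\end{proof}

Every irreducible representation of a stabiliser occurs in a tensor product of copies of a faithful bundle and its dual. In these cases the equivariant $K$-theory of $X$ is therefore the Grothendieck group of $G$-vector bundles \cite[Sec.~6]{EM}.

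\begin{remark}
Cor.~\ref{cor:brauer} does not extend to all proper Lie groupoids with compact orbit space. The following is a variation of the example in \cite[Sec.~5]{LO}. Let $\widetilde G=(\bT^2\times\bT)\rtimes\Z$, where the generator acts on the characters $(\lambda,k)\in\Z^2\oplus\Z$ by
\[
 (\lambda,k)\mapsto(\phi\lambda+kb,\,k)\ ,\qquad\phi=\begin{pmatrix}3&2\\1&1\end{pmatrix},\quad b=\begin{pmatrix}1\\0\end{pmatrix}.
\]
This is a central extension of $G=\bT^2\rtimes\Z$, which acts properly and cocompactly on $\R$ through $\Z$. The character $((0,-1),2)$ is fixed, so twice the resulting twist of $G\ltimes\R$ is trivial. A non-zero twisted vector bundle would give a finite orbit of $\lambda\mapsto\phi\lambda+b$ in $\Z^2$. But $\phi$ is hyperbolic, and the only periodic point in $\R^2$ is $(0,-\frac12)$.

We have not found a purely cohomological form of the hypothesis of Thm.~\ref{thm:groupoid}. The second Chern character of a faithful bundle is a class in $H^4(B\cG,\R)$ that restricts to a definite quadratic form on each isotropy Lie algebra. We do not know whether the existence of such a class is sufficient.
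\end{remark}

\appendix
\section{Toeplitz operators on the flag manifold}
Let $U=U(m)$ and let $T$ be its diagonal torus. The first lemma is a standard fact about Berezin-Toeplitz quantisation \cite{Lan}. We include a proof.

\begin{lemma}\label{lem:toeplitz}
There are finite-dimensional representations $V_k$ of $U$, for even $k$, and equivariant unital completely positive maps $\phi_k\colon C(U/T)\to\End(V_k)$ such that $\lVert\phi_k(ff')-\phi_k(f)\phi_k(f')\rVert\to0$ for all $f,f'$.
\end{lemma}

\begin{proof}
Let $v$ be a unit highest weight vector of weight $(m-1,\dots,1,0)$ and put $c(g)=\langle v,gv\rangle$. The weight is regular, so $|c(g)|<1$ for $g\notin T$. For $k\geq 1$ let $V_k$ be the irreducible representation generated by $v^{\otimes k}$. By Weyl's formula it has dimension $d_k=(k+1)^q$ with $q=m(m-1)/2$. Matrix coefficients give an equivariant isometry $J\colon V_k\to L^2(U)$, and $JJ^*$ has the integral kernel $d_k\,c(g^{-1}h)^k$. Put $\phi_k(f)=J^*fJ$. It suffices to show that $[JJ^*,f]\to0$.

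The function $o(g)=\sup_h|f(hg)-f(h)|$ is continuous, is invariant under inversion and vanishes on $T$. By the Schur test
\[
 \lVert[JJ^*,f]\rVert\leq\int_Ud_k\,|c(g)|^k\,o(g)\,dg\ .
\]
For even $k$ the orthogonality relations give $\int d_k|c|^k=d_k/d_{k/2}\leq2^q$. Moreover, $d_k|c|^k\to0$ uniformly outside any neighbourhood of $T$. So the right hand side tends to zero.
\end{proof}

\begin{prop}\label{prop:toeplitz}
A $U$-algebra $A$ that is Morita unital for $T$ is Morita unital for $U$.
\end{prop}

\begin{proof}
Every finite-dimensional representation of $T$ embeds into one of $U$. After tensoring $A$ with some $\End(W)$ we may therefore assume that it contains a full $T$-invariant projection $p$. Let $\alpha$ be the action. Then $\tilde p(gT)=\alpha_g(p)$ is a $U$-invariant projection in $C(U/T)\otimes A$. It is full at each point and hence full. So there are finitely many $a_i$ with $\sum a_i^*\tilde pa_i=1\otimes p$.

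The contractions $\phi_k\otimes\id_A$ are equivariant and asymptotically multiplicative. Hence there are invariant projections $p_k\in\End(V_k)\otimes A$ whose distance from $(\phi_k\otimes\id)(\tilde p)$ tends to zero. With $a_{i,k}=(\phi_k\otimes\id)(a_i)$ we have
\[
 \Big\lVert\sum_ia_{i,k}^*\,p_k\,a_{i,k}-1\otimes p\Big\rVert<1
\]
for large $k$. The ideal generated by $p_k$ then contains the full projection $1\otimes p$, and Lem.~\ref{lem:unital} completes the proof.
\end{proof}

\end{document}
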